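\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\EFX}{\textsf{EFX}}
\newcommand{\EFx}{\textsf{EFx}}
\newcommand{\alloc}{\mathcal{A}}
\newcommand{\balloc}{\mathcal{B}}
\newcommand{\basev}{\overline{v}}
\newcommand{\tilv}{\widetilde{v}}

\begin{document}

\title{\bfseries Guarantees Beyond $3/4$ for $\EFX$ Allocations\\ under Restricted Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider envy-freeness up to any good ($\EFX$) in its strong form, in which the removed good may be worthless to the envious agent. Under restricted additive valuations, each good has a base value, and each agent values the good either at this value or at zero. Whether $\EFX$ allocations exist for this class is open. The best known approximation factor is $1/\sqrt{2} \approx 0.707$, which is now also known for arbitrary additive valuations.

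We prove that every restricted additive instance, with any number of agents, has a complete $\frac{1}{\rho}$-$\EFX$ allocation, where $\rho$ is the real root of $\rho^3=\rho+1$ and $\frac{1}{\rho} \approx 0.755$. The same guarantee holds for restricted subadditive valuations, where the agents apply a common monotone subadditive function to their individual sets of desired goods. For this larger class the previously known factor was $1/2$.

As a consequence, additive instances with range parameter $\gamma$ have complete $\frac{\gamma}{\rho}$-$\EFX$ allocations. Our guarantees are existential, and we do not settle the existence of exact $\EFX$ allocations.
\end{abstract}

\section{Introduction}
Discrete fair division asks how to distribute indivisible goods among agents who value them differently \cite{survey}. Envy cannot always be avoided in this setting, so much of the field studies relaxations of envy-freeness. A prominent one is envy-freeness up to any good \cite{CKM19}: no agent should prefer another agent's bundle to her own once an arbitrary good is removed from that bundle.

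Two versions of this notion are in use. The original one, which we denote by $\EFx$, only removes goods that the envious agent values positively. The stronger one, $\EFX$, removes any good \cite{PR20}. This paper is about $\EFX$. Such allocations can fail to exist for submodular valuations \cite{AMM26,MS26}, and their existence for additive valuations is a central open problem. Hence, considerable effort has gone into $\alpha$-$\EFX$ allocations, in which each comparison has to hold up to a factor $\alpha \leq 1$. Plaut and Roughgarden \cite{PR20} obtained $\alpha = 1/2$ for subadditive valuations. For additive valuations, the factor was raised to $0.618$ \cite{AMN20,FHL21} and, recently, to $1/\sqrt{2}$ \cite{Pra26}.

\emph{Restricted additive} valuations lie between identical and arbitrary additive valuations. Here, every good $g$ has a base value $\basev(g)$, and every agent values $g$ at $\basev(g)$ or at zero. The class is well known from the Santa Claus problem \cite{BS06}. Barman, Kar, and Pathak \cite{BKP24} showed that base values are a useful guide for fair allocation even beyond this class. They assign goods in order of base value, with a look-ahead rule for the first good of each agent. This gives approximate $\EFx$ guarantees in terms of a range parameter $\gamma \in (0,1]$, and exact $\EFx$ at $\gamma=1$, which is the restricted additive case.

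The strong version, which is not studied in \cite{BKP24}, behaves quite differently. Suppose that two agents both want a good of base value $1$, and that each also wants a private good of base value $\varepsilon$. If every good goes to an agent who wants it, then the allocation is no better than $\varepsilon$-$\EFX$. So, some goods must be given to agents who do not value them, and the difficulty is to decide where these goods go.

Akrami, Rezvan, and Seddighin \cite{ARS22} initiated the study of $\EFX$ for restricted additive valuations. They achieved it by discarding at most $\lfloor n/2 \rfloor -1$ goods, where $n$ is the number of agents. Kaviani, Seddighin, and Shahrezaei \cite{KSS24} then obtained complete $\frac{1}{\sqrt{2}}$-$\EFX$ allocations. To our knowledge, this factor has not been improved. In view of \cite{Pra26}, the restricted class currently has no better guarantee than the general one, and any progress for additive valuations has to pass $1/\sqrt{2}$ for this class as well. We show that this factor can be passed. \\

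\noindent
{\bf Our Results and Techniques.}
Let $\rho \approx 1.3247$ be the real root of $\rho^3 = \rho+1$, known as the plastic number. We prove that a complete $\frac{1}{\rho}$-$\EFX$ allocation exists in every restricted additive instance (Theorem \ref{theorem:main} in Section \ref{section:EFX}). Note that $\frac{1}{\rho} > 0.754$.

The proof does not need additivity. It applies whenever $v_i(S) = \basev(S \cap P_i)$, where $\basev$ is a common monotone subadditive function and $P_i$ is the set of goods that agent $i$ wants. We call such valuations \emph{restricted subadditive}. Their submodular case was studied for the Santa Claus problem in \cite{BGR21}. The best previous $\EFX$ guarantee that we know of for this class is the factor $1/2$ of \cite{PR20}.

For additive instances with range parameter $\gamma$, we deduce that complete $\frac{\gamma}{\rho}$-$\EFX$ allocations exist (Theorem \ref{theorem:range} in Section \ref{section:range}). This improves upon $1/\sqrt{2}$ whenever $\gamma \geq 0.937$.

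Our starting point is the idea from \cite{BKP24} that base values measure all the agents on one scale: as long as agents only hold goods that they want, envy points towards bundles of larger base value. We use this scale to arrange the agents in rooted trees, in which the bundle of every non-root agent is worth more than $\rho$ times that of her root. The grouping of agents, the trimming of bundles, and the lexicographic potential that we use are adapted from \cite{ARS22}. Building the approximation factor into the envy relation follows \cite{KSS24}. With these tools alone, and a factor $\beta$ in place of $\rho$, one can give all the leftover goods to the poorest root provided that $\beta^2 \geq 2$. This recovers the bound $1/\sqrt{2}$.

Two further ingredients give the improvement. The first is a counterpart of the look-ahead rule in \cite{BKP24}, which treats an agent's first good specially to keep it large relative to the unassigned goods. Our potential counts a bundle with exactly one good at $\rho$ times its base value. Thus, a root gives up a single good for a multi-good bundle only if she gains a factor of $\rho$. Consequently, in a tree whose root holds several goods, every wanted leftover good is smaller than the root's bundle by a factor of $\rho$.

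The second ingredient is a way of spreading the leftover goods over all the roots. If some good cannot be placed, then we find a cyclic exchange among the trees that improves the potential. The familiar obstacle is that several steps of such a cycle may need the same leftover good; see, e.g., the rainbow cycles of \cite{CGMMM21}. We show that the steps that need an extra good alternate with steps that release one. Hence, one unplaced good is enough to carry out the entire exchange.

The construction is finite, but we have no polynomial bound on its running time. Exact $\EFX$ for restricted additive valuations remains open. \\

\noindent
{\bf Additional Related Work.}
Exact $\EFX$ allocations exist for identical valuations \cite{PR20}, for three additive agents \cite{CGM24}, and for bi-valued instances \cite{ABF21}. They also exist when each good is valued by at most two agents. This was shown for restricted additive valuations in \cite{KSS24} and for cancelable valuations in \cite{AAM26}. For general subadditive valuations, no factor above $2^{-1/6} \approx 0.891$ can be guaranteed \cite{MS26}.

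Other works relax the requirement in different ways. Chaudhury et al.~\cite{CKMS21} obtain $\EFX$ while leaving fewer than $n$ goods unassigned; their use of minimal envied subsets reappears in our algorithm. If any \emph{two} goods may be removed, then exact fairness is achievable for restricted additive valuations \cite{ARS22}, and a factor of $3/4$ is achievable for all additive valuations \cite{FKW26}.

Restricted additive instances also admit a polynomial-time algorithm for combining envy-freeness up to one good with epistemic $\EFX$ \cite{AFM26}. For chores with restricted additive costs, exact $\EFX$ allocations exist \cite{LWZ26}.

\section{Notation and Preliminaries}
\label{section:notation}

An instance $\langle [n],[m],\{v_i\}_i \rangle$ consists of $n \geq 1$ agents, $m$ indivisible goods, and a valuation $v_i : 2^{[m]} \to \mathbb{R}_{\geq 0}$ for each agent $i$. We abbreviate $v_i(\{g\})$, $S \cup \{g\}$, and $S \setminus \{g\}$ to $v_i(g)$, $S+g$, and $S-g$, respectively. Throughout, $\rho \in (1,2)$ is the real root of $\rho^3 = \rho+1$. We use this equation in the form
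\begin{align}
\rho^2 = 1 + \frac{1}{\rho}. \label{eq:rho}
\end{align}

\noindent
{\bf Restricted Valuations.}
A \emph{base valuation} is a function $\basev: 2^{[m]} \to \mathbb{R}_{\geq 0}$ with $\basev(\emptyset)=0$ that is monotone ($\basev(S) \leq \basev(T)$ for $S \subseteq T$) and subadditive ($\basev(S \cup T) \leq \basev(S) + \basev(T)$ for all $S,T$). An instance is \emph{restricted subadditive} if there are a base valuation $\basev$ and sets $P_1, \ldots, P_n \subseteq [m]$ such that
\begin{align*}
v_i(S) = \basev(S \cap P_i) \qquad \text{for all } i \in [n] \text{ and } S \subseteq [m].
\end{align*}
Each $v_i$ is then monotone and subadditive. We say that agent $i$ \emph{wants} the goods in $P_i$, and we allow goods that nobody wants. The instance is \emph{restricted additive} if $\basev$ is additive. \\

\noindent
{\bf Range Parameter.}
Following \cite{BKP24}, the \emph{range parameter} of an additive instance is the largest $\gamma \in (0,1]$ such that $v_i(g) \geq \gamma \, v_j(g)$ for all agents $i,j$ and all goods $g$ with $v_i(g)>0$. Restricted additive instances are exactly the additive instances with $\gamma=1$. \\

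\noindent
{\bf Allocations.}
A \emph{partial allocation} $\alloc=(A_1,\ldots,A_n)$ is a tuple of pairwise disjoint, possibly empty, sets of goods, where $A_i$ is the bundle of agent $i$. It is \emph{complete} if $\bigcup_i A_i = [m]$. \\

\noindent
{\bf Fairness Notion.}
The following definition places no condition on the value of the removed good.

\begin{definition}[$\alpha$-$\EFX$]
Let $\alpha \in (0,1]$. A partial allocation $\alloc$ is $\alpha$-$\EFX$ if $v_i(A_i) \geq \alpha \, v_i(A_j - g)$ for all agents $i,j \in [n]$ and all goods $g \in A_j$.
\end{definition}

A base valuation is \emph{strictly increasing} if $\basev(S) < \basev(T)$ whenever $S \subsetneq T$. It is enough to handle this case.

\begin{lemma}
\label{lemma:strict}
Suppose that every restricted subadditive instance with a strictly increasing base valuation has a complete $\alpha$-$\EFX$ allocation. Then so does every restricted subadditive instance.
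\end{lemma}
\begin{proof}
Given $\basev$ and $P_1,\ldots,P_n$, put $\basev_k(S) \coloneqq \basev(S) + |S|/k$ for integers $k \geq 1$. Each $\basev_k$ is a strictly increasing base valuation. There are finitely many complete allocations, so one of them is $\alpha$-$\EFX$ under $\basev_k$ and $P_1,\ldots,P_n$ for infinitely many $k$. Its $\alpha$-$\EFX$ inequalities are preserved in the limit $k \to \infty$.
\end{proof}

\section{Finding Approximately $\EFX$ Allocations}
\label{section:EFX}

In this section we construct a complete $\frac{1}{\rho}$-$\EFX$ allocation for restricted subadditive valuations. Until the proof of Theorem \ref{theorem:main}, we fix an instance whose base valuation $\basev$ is strictly increasing. Section \ref{section:config} selects a partial allocation in which agents only hold goods that they want. Section \ref{section:complete} assigns the remaining goods.

\subsection{Configurations Guided by Base Values}
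\label{section:config}

\begin{definition}[Configuration]
\label{defn:config}
Let $\alloc$ be a partial allocation and let $\mathcal{F}$ be a forest of rooted trees with vertex set $[n]$. Write $r(i)$ for the root of the tree that contains agent $i$, and call $\ell_i \coloneqq \basev(A_{r(i)})$ the \emph{level} of $i$. The pair $(\alloc,\mathcal{F})$ is a \emph{configuration} if
\begin{enumerate}[label={\rm (C\arabic*)}]
\item $A_i \subseteq P_i$ for every agent $i$, and
\item whenever $j$ is a child of $i$, we have $A_j \subseteq P_i$ and $\basev(A_j) > \rho \, \ell_j$.
\end{enumerate}
\end{definition}

For example, the empty bundles and the forest without edges form a configuration. To compare configurations, we define the \emph{score} of a set of goods $S$ as
\begin{align*}
\sigma(S) \coloneqq
\begin{cases}
\rho \, \basev(S) & \text{if } |S|=1, \\
\basev(S) & \text{otherwise.}
\end{cases}
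\end{align*}
The \emph{signature} of a configuration lists the scores $\sigma(A_r)$ of its roots $r$ in nondecreasing order, padded with $+\infty$ to length $n$. Signatures are compared lexicographically. We will use the following property.
\begin{quote}
$(\star)$ Delete one or more root scores, the smallest of which is $t$, and insert any number of scores greater than $t$. Then the signature strictly increases.
\end{quote}
Indeed, the entries below $t$ are unaffected, while the number of entries equal to $t$ drops.

A configuration is \emph{optimal} if it has the largest signature and, subject to this, assigns the fewest goods. Since there are finitely many configurations, an optimal one exists. Fix an optimal configuration $(\alloc,\mathcal{F})$, and let $U$ be the set of goods that it leaves unassigned.

We call a tree and its root \emph{single} if the root holds exactly one good, and \emph{regular} otherwise. In particular, a root with an empty bundle is regular. The \emph{target} $t_i$ and the \emph{tolerance} $b_i$ of agent $i$ are
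\begin{align*}
t_i \coloneqq \sigma(A_{r(i)}) \qquad \text{and} \qquad b_i \coloneqq \rho \, v_i(A_i) = \rho \, \basev(A_i).
\end{align*}
Agents in the same tree have the same level and the same target. By (C2) and the definition of the score,
\begin{align}
t_i \leq \rho \, \ell_i \leq b_i \qquad \text{for every agent } i. \label{ineq:basic}
\end{align}
In a regular tree we have $t_i = \ell_i$. Hence, (C2) and (\ref{eq:rho}) give
\begin{align}
b_i > \rho^2 \, t_i = t_i + \frac{t_i}{\rho} \qquad \text{for every non-root agent $i$ of a regular tree.} \label{ineq:slack}
\end{align}

Our first lemma says that no collection of trees can all beat their targets by redistributing the unassigned goods and the bundles of their own roots.

\begin{lemma}
\label{lemma:exchange}
Let $R$ be a nonempty set of roots. For each $r \in R$, let $k_r$ be an agent in the tree of $r$, and let
\begin{align*}
S_r \subseteq P_{k_r} \cap \Big( U \cup \bigcup_{r' \in R} A_{r'} \Big).
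\end{align*}
If the sets $S_r$ are pairwise disjoint, then $\sigma(S_r) \leq t_r$ for some $r \in R$.
\end{lemma}
\begin{proof}
Suppose that $\sigma(S_r) > t_r$ for all $r \in R$. For each $r \in R$, consider the path from $r$ to $k_r$ in $\mathcal{F}$; it may consist of $r$ alone. Every agent on this path, other than $k_r$, replaces her bundle by that of her child on the path. Agent $k_r$ replaces her bundle by $S_r$. All other agents keep their bundles.

The new bundles are pairwise disjoint, because the sets $S_r$ only use unassigned goods and goods given up by the roots in $R$. By (C2) and the inclusion $S_r \subseteq P_{k_r}$, condition (C1) still holds. Now delete all the edges in the trees rooted in $R$. The other trees and their bundles are untouched, so we obtain a configuration.

Each agent from the former tree of $r \in R$ is now a root. She holds either $S_r$ or the former bundle $A_j$ of a non-root agent $j$ of that tree. In both cases her score exceeds $t_r$, since $\sigma(A_j) \geq \basev(A_j) > \rho \, \ell_r \geq t_r$. By $(\star)$, the signature has increased, which contradicts optimality.
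\end{proof}

The case of one tree yields bounds on the unassigned goods. The premium on single goods is responsible for part (ii).

\begin{lemma}
\label{lemma:pool}
For every agent $i$:
\begin{enumerate}[label={\rm (\roman*)}]
\item $v_i(U) \leq t_i$;
\item $v_i(g) \leq t_i/\rho$ for every $g \in U$;
\item if $i$ is a regular root, then $P_i \cap U = \emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lemma:exchange}, with $R = \{r(i)\}$ and $k_{r(i)} = i$, shows that $\sigma(S) \leq t_i$ for all $S \subseteq P_i \cap (U \cup A_{r(i)})$. Taking $S = P_i \cap U$ gives (i). Part (ii) is trivial for $g \notin P_i$, and for $g \in P_i$ it follows by taking $S = \{g\}$. Finally, suppose that $i$ is a regular root and $g \in P_i \cap U$. As $\basev$ is strictly increasing, the set $S = A_i + g$ has $\sigma(S) \geq \basev(A_i+g) > \basev(A_i) = t_i$, a contradiction.
\end{proof}

Next, we bound the agents' values for the assigned bundles. The proof relies on the common base valuation: when a bundle is cut down to goods that another agent wants, the holder values the result exactly as that agent does.

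\begin{lemma}
\label{lemma:partial}
For all agents $i$ and $j$:
\begin{enumerate}[label={\rm (\roman*)}]
\item if $j$ is a root, then $v_i(A_j) \leq b_i$;
\item if $j$ is not a root, then $v_i(A_j - g) \leq b_i$ for every $g \in A_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{ineq:basic}), it suffices to prove both bounds with $\rho \, \ell_i$ in place of $b_i$.

For (i), suppose that $S \coloneqq A_j \cap P_i$ satisfies $\basev(S) > \rho \, \ell_i$. Then $\ell_j = \basev(A_j) > \ell_i$, so $i$ and $j$ lie in different trees. Replace $A_j$ by $S$ and make $j$ a child of $i$. Condition (C2) holds for $j$ by the choice of $S$. It continues to hold for the descendants of $j$, whose level drops to $\ell_i$. We obtain a configuration in which one root score has been deleted and the others are unchanged. By $(\star)$, this contradicts optimality.

For (ii), suppose that $S \coloneqq (A_j - g) \cap P_i$ satisfies $\basev(S) > \rho \, \ell_i$, and replace $A_j$ by $S$. There are two cases. \\

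\noindent
{\it Case {\rm 1}: $\ell_j \leq \ell_i$.} Keep the forest. The parent of $j$ wants all the goods in $S \subseteq A_j$, and $\basev(S) > \rho \, \ell_j$. So, (C2) still holds. \\

\noindent
{\it Case {\rm 2}: $\ell_j > \ell_i$.} Here $i$ and $j$ lie in different trees. Detach $j$, along with her descendants, from her parent and make her a child of $i$. As in part (i), condition (C2) holds for $j$ and for her descendants. \\

In either case we obtain a configuration with the same roots and the same root bundles, and hence with the same signature. It assigns fewer goods, since $g \notin S$. This again contradicts optimality.
\end{proof}

\subsection{Assigning the Remaining Goods}
\label{section:complete}

We say that agent $i$ \emph{objects} to a set of goods $S$ if $v_i(S) > b_i$. A set is \emph{safe} if no agent objects to it, and \emph{unsafe} otherwise. Tolerances, targets, and the terms single and regular always refer to the fixed configuration $(\alloc,\mathcal{F})$; they are not updated as goods are assigned. Lemma \ref{lemma:partial}(i) shows that $A_r$ is safe for every root $r$. Lemma \ref{lemma:pool}(i) and (\ref{ineq:basic}) show that every subset of $U$ is safe.

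Algorithm \ref{alg:main} distributes $U$ among the roots in two stages. First, the regular roots receive goods for as long as their bundles stay safe. Then each single root receives either all the remaining goods or a minimal set of them that draws an objection.

\begin{algorithm}[ht]
\textbf{Input:} A restricted subadditive instance with a strictly increasing base valuation. \\
\textbf{Output:} A complete allocation $\balloc=(B_1,\ldots,B_n)$.
\begin{algorithmic}[1]
\STATE Select an optimal configuration $(\alloc,\mathcal{F})$, and let $U$ be its set of unassigned goods.
\STATE Set $B_i \gets A_i$ for all $i \in [n]$, and set $L \gets U$.
\WHILE{there are a regular root $r$ and a good $g \in L$ such that $B_r + g$ is safe}
    \STATE Set $B_r \gets B_r + g$ and $L \gets L - g$.
\ENDWHILE
\FOR{each single root $r$, in an arbitrary order}
    \IF{$A_r \cup L$ is safe}
        \STATE Set $B_r \gets A_r \cup L$ and $L \gets \emptyset$. \label{line:all}
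    \ELSE
        \STATE Select an inclusion-minimal $W_r \subseteq L$ such that $A_r \cup W_r$ is unsafe. \label{line:minimal}
        \STATE Set $B_r \gets A_r \cup W_r$ and $L \gets L \setminus W_r$.
    \ENDIF
\ENDFOR
\RETURN $\balloc=(B_1,\ldots,B_n)$.
\end{algorithmic}
\caption{Completing an optimal configuration}
\label{alg:main}
\end{algorithm}

We first verify that the output is fair, and then that it is complete.

\begin{lemma}
\label{lemma:fair}
The partial allocation $\balloc$ returned by Algorithm \ref{alg:main} is $\frac{1}{\rho}$-$\EFX$.
\end{lemma}
\begin{proof}
Every agent $i$ has $A_i \subseteq B_i$, and so $b_i \leq \rho \, v_i(B_i)$. Hence, it suffices to show that $B_j - g$ is safe for every agent $j$ and every $g \in B_j$.

If $j$ is not a root, then $B_j = A_j$ and Lemma \ref{lemma:partial}(ii) applies. If $j$ is a regular root, or a single root served in Line \ref{line:all}, then $B_j$ itself is safe. In the remaining case, $B_j = A_j \cup W_j$ with $|A_j|=1$ and $W_j$ chosen in Line \ref{line:minimal}. Removing a good of $W_j$ leaves a safe set, by the minimality of $W_j$. Removing the good in $A_j$ leaves $W_j \subseteq U$, which is safe as well.
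\end{proof}

The following lemma explains the choice of $\rho$. It shows that an objecting agent from a regular tree can beat her target without the goods that caused her to object.

\begin{lemma}
\label{lemma:spare}
Let $Y$ be a safe set and let $Z \subseteq U$, where $|Y|=1$ or $|Z|=1$. If an agent $k$ in a regular tree objects to $Y \cup Z$, then $\sigma(Y \cap P_k) > t_k$.
\end{lemma}
\begin{proof}
Agent $k$ objects to $Y \cup Z$ but not to $Y$, so she wants some good in $Z$. By Lemma \ref{lemma:pool}(iii), she is not a root. Subadditivity and (\ref{ineq:slack}) now give
\begin{align*}
v_k(Y) + v_k(Z) \geq v_k(Y \cup Z) > b_k > t_k + \frac{t_k}{\rho}.
\end{align*}
If $|Z|=1$, then $v_k(Z) \leq t_k/\rho$ by Lemma \ref{lemma:pool}(ii). Therefore, $\sigma(Y \cap P_k) \geq v_k(Y) > t_k$.

If $|Y|=1$, then we use the bound $v_k(Z) \leq t_k$ from Lemma \ref{lemma:pool}(i) to get $v_k(Y) > t_k/\rho \geq 0$. In particular, $k$ wants the one good in $Y$. Therefore, $\sigma(Y \cap P_k) = \rho \, v_k(Y) > t_k$.
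\end{proof}

\begin{lemma}
\label{lemma:complete}
Algorithm \ref{alg:main} assigns all the goods.
\end{lemma}
\begin{proof}
Suppose that a good $g^*$ is still in $L$ when the algorithm ends. Let $L_1 \subseteq U$ denote the set $L$ at the end of the while-loop. We have the following two facts.
\begin{enumerate}[(a)]
\item For every regular root $r$, the bundle $B_r$ is safe and disjoint from $L_1$, and $B_r + g$ is unsafe for every $g \in L_1$. This holds because the while-loop ended and $B_r$ does not change afterwards.
\item Line \ref{line:all} was never executed, so a set $W_r$ was chosen for every single root $r$. It is nonempty, since $A_r$ is safe. The sets $W_r$, together with $\{g^*\}$, are pairwise disjoint subsets of $L_1$.
\end{enumerate}
We will walk from root to root along objections, and obtain sets that contradict Lemma \ref{lemma:exchange}. \\

\noindent
{\it The walk.} Start at an arbitrary root $r_1$. At step $s \geq 1$, standing at root $r_s$, define
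\begin{align*}
(Y_s, Z_s) \coloneqq
\begin{cases}
(A_{r_s}, \ W_{r_s}) & \text{if $r_s$ is single,} \\
(B_{r_s}, \ \{h_s\}) & \text{if $r_s$ is regular.}
\end{cases}
\end{align*}
In the second case, $h_s \coloneqq g^*$ if $s=1$, and $h_s$ is an arbitrary good of $Z_{s-1}$ if $s>1$. By induction and (b), each $Z_s$ is a nonempty subset of $L_1$, so $h_s$ is well defined.

By (a) and (b), the set $Y_s$ is safe and $Y_s \cup Z_s$ is unsafe. Also, $|Y_s|=1$ or $|Z_s|=1$. Select an agent $k_s$ who objects to $Y_s \cup Z_s$, let $r_{s+1} \coloneqq r(k_s)$, and define
\begin{align*}
S_s \coloneqq
\begin{cases}
(Y_s \cup Z_s) \cap P_{k_s} & \text{if $r_{s+1}$ is single,} \\
Y_s \cap P_{k_s} & \text{if $r_{s+1}$ is regular.}
\end{cases}
\end{align*}
In the first case, $\sigma(S_s) \geq v_{k_s}(Y_s \cup Z_s) > b_{k_s} \geq t_{k_s}$ by (\ref{ineq:basic}). In the second case, $\sigma(S_s) > t_{k_s}$ by Lemma \ref{lemma:spare}. Thus, at every step,
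\begin{align}
S_s \subseteq P_{k_s} \cap \left( U \cup A_{r_s} \right) \qquad \text{and} \qquad \sigma(S_s) > t_{r_{s+1}}. \label{ineq:step}
\end{align}
Stop after the first step $q$ for which $r_{q+1} = r_p$ for some $p \leq q$. The roots $r_1, \ldots, r_q$ are then distinct. \\

\noindent
{\it The sets $S_1,\ldots,S_q$ are pairwise disjoint.} The sets $Y_1, \ldots, Y_q$ lie in distinct bundles of $\balloc$, and none of them meets $L_1$. All the sets $Z_s$ lie in $L_1$. Hence, it suffices to show that if $h \in Z_s \cap Z_{s'}$ with $s < s' \leq q$, then $h \notin S_s$.

Trace the good $h$ backwards from step $s'$, using the fact that $Z_x \subseteq Z_{x-1}$ whenever $x>1$ and $r_x$ is regular. We arrive at a step $s_0 \leq s'$ such that the roots $r_{s_0+1}, \ldots, r_{s'}$ are all regular and one of the following holds:
\begin{itemize}
\item $r_{s_0}$ is single and $h \in W_{r_{s_0}}$, or
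\item $s_0=1$ and $h = g^*$.
\end{itemize}
By (b) and the distinctness of $r_1,\ldots,r_q$, at most one index $s_0 \leq q$ satisfies one of these two conditions. So, tracing $h$ backwards from step $s$ leads to the same index, and $s_0 \leq s < s'$. It follows that $r_{s+1}$ is regular. Therefore $S_s \subseteq Y_s$, and $h \notin S_s$. \\

\noindent
{\it The exchange.} Let $R \coloneqq \{r_p, \ldots, r_q\} = \{r_{p+1}, \ldots, r_{q+1}\}$. For $p \leq s \leq q$, associate the root $r_{s+1}$ with the agent $k_s$, who lies in its tree, and with the set $S_s$. Each root in $R$ is used exactly once. The sets $S_p,\ldots,S_q$ are pairwise disjoint and, by (\ref{ineq:step}), they only contain unassigned goods and goods held under $\alloc$ by roots in $R$. Again by (\ref{ineq:step}), each of them has a score above the corresponding target. This contradicts Lemma \ref{lemma:exchange}.
\end{proof}

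Combining the lemmas gives our main result.

\begin{theorem}
\label{theorem:main}
Every restricted subadditive instance, and in particular every restricted additive instance, has a complete $\frac{1}{\rho}$-$\EFX$ allocation. Here, $\rho$ is the real root of $\rho^3=\rho+1$, and $\frac{1}{\rho} > 0.754$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:strict}, we may assume that the base valuation is strictly increasing. The output of Algorithm \ref{alg:main} is then $\frac{1}{\rho}$-$\EFX$ by Lemma \ref{lemma:fair} and complete by Lemma \ref{lemma:complete}.
\end{proof}

\begin{remark}
The factor $1/\rho$ cannot be improved by a better analysis of Algorithm \ref{alg:main}; see Appendix \ref{appendix:tight}.
\end{remark}

\section{Approximate $\EFX$ with Range Parameter $\gamma$}
\label{section:range}

We now pass from restricted additive instances to additive instances with range parameter $\gamma$. The reduction replaces all the nonzero values of a good by a common one, as is done for pairwise maximin shares in \cite{BKP24}. We take the common value to be the largest value of the good.

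\begin{theorem}
\label{theorem:range}
Every additive instance with range parameter $\gamma \in (0,1]$ has a complete $\frac{\gamma}{\rho}$-$\EFX$ allocation.
\end{theorem}
\begin{proof}
Let $P_i \coloneqq \{ g \in [m] \mid v_i(g)>0 \}$ and $\basev(S) \coloneqq \sum_{g \in S} \max_{j} v_j(g)$. The valuations $\tilv_i(S) \coloneqq \basev(S \cap P_i)$ are restricted additive. By the definition of $\gamma$, they satisfy $\gamma \, \tilv_i(S) \leq v_i(S) \leq \tilv_i(S)$ for all $i$ and $S$. Theorem \ref{theorem:main} provides a complete allocation $\balloc$ that is $\frac{1}{\rho}$-$\EFX$ under the valuations $\tilv_i$. For all agents $i,j$ and all $g \in B_j$, we then have
\begin{align*}
v_i(B_i) \geq \gamma \, \tilv_i(B_i) \geq \frac{\gamma}{\rho} \, \tilv_i(B_j - g) \geq \frac{\gamma}{\rho} \, v_i(B_j - g),
\end{align*}
as required.
\end{proof}

This guarantee exceeds $1/\sqrt{2}$ exactly when $\gamma > \rho/\sqrt{2} \approx 0.9367$.

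\section{Conclusion and Future Work}
We have raised the $\EFX$ guarantee to $1/\rho > 3/4$, from $1/\sqrt{2}$ for restricted additive valuations and from $1/2$ for restricted subadditive valuations. We have also carried the guarantee over to additive instances at the loss of a factor $\gamma$.

The main remaining question is whether exact $\EFX$ allocations exist for restricted additive valuations. Our proof uses only subadditivity of the base valuation, so additivity may allow a better factor. It would also be useful to attain $1/\rho$ in polynomial time. Algorithm \ref{alg:main} starts from an optimal configuration, and we do not know how to find one, or an adequate substitute, efficiently. Finally, one can ask whether the walk in Lemma \ref{lemma:complete} can be combined with the rescaling of valuations in \cite{FHL21,Pra26} to pass $1/\sqrt{2}$ for all additive instances.

\appendix
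\section{Tight Example for Algorithm \ref{alg:main}}
\label{appendix:tight}

Consider the following restricted additive instance with two agents and three goods.
\begin{center}
\begin{tabular}{c|ccc}
 & $g_1$ & $g_2$ & $g_3$ \\
\hline
$v_1$ & $1$ & $\rho$ & $0$ \\
$v_2$ & $0$ & $\rho$ & $0.1$
\end{tabular}
\end{center}
Only $g_2$ is wanted by both agents. So, in any configuration, a non-root agent holds exactly $\{g_2\}$.

If agent $2$ does not hold $g_2$, then she is a root with score at most $0.1\rho$. If she holds $g_2$, then agent $1$ is a root with score at most $\rho$, with equality exactly when $A_1 = \{g_1\}$. Hence, an optimal configuration has $A_1=\{g_1\}$ and $g_2 \in A_2$. Agent $2$ is also a root, because $\basev(g_2) = \rho$ does not satisfy the strict inequality in (C2). As $\sigma(\{g_2\}) = \rho^2 > \rho + 0.1 = \sigma(\{g_2,g_3\})$, we have $A_2 = \{g_2\}$.

Both roots are single, with tolerances $b_1 = \rho$ and $b_2 = \rho^2$, and the set $\{g_2,g_3\}$ is safe. If the for-loop starts with agent $2$, then the algorithm returns $B_1 = \{g_1\}$ and $B_2=\{g_2,g_3\}$. In this allocation, $v_1(B_1) = \frac{1}{\rho} \, v_1(B_2 - g_3)$.

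The example only limits the algorithm: giving $g_3$ to agent $1$ instead yields an exact $\EFX$ allocation.

\end{document}
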